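# Rotation invariance of cluster sets for partial sum processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_{(n)}$ be the partial sum processes of i.i.d. centered random vectors in $\mathbb R^d$, possibly with infinite variance, and let $\{c_n\}$ be a regular normalizing sequence. Einmahl and Kuelbs proved that if $S_n/c_n$ is almost surely bounded, then $S_{(n)}/c_n$ is relatively compact, and they obtained upper and lower bound sets for its cluster set $\mathcal A$. We give a short elementary proof, with no strong approximation and no Gaussian estimates. Lindeberg's replacement method shows that $\mathcal A$ is invariant under rotations of block increments, and hence under all contractions of the Cameron–Martin space. The bounds follow by applying operators of rank one. We also recover the refinements for independent coordinates and for $d=2$, and show that the latter fails when $d\ge3$.

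## 1. Introduction

Let $X,X_1,X_2,\ldots$ be independent copies of a centered random vector in $\mathbb R^d$, and put $S_n=X_1+\cdots+X_n$. The Euclidean norm is written $|\cdot|$. The set of limit points of a sequence $\{x_n\}$ in a metric space, its *cluster set*, is written $C(\{x_n\})$.

When $\mathbb E|X|^2<\infty$, the cluster set of $S_n/\sqrt{2n\log\log n}$ is an ellipsoid, and Strassen's theorem [13] gives the corresponding statement for the partial sum processes. Without second moments the picture changes. Einmahl [1] showed that the cluster sets in the generalized law of the iterated logarithm (LIL) need not even be convex.

A general framework for such results is given by positive constants $c_n$ satisfying

$$c_n/\sqrt n\nearrow\infty,\tag{1.1}$$

$$\forall\,\varepsilon>0\ \ \exists\, m_\varepsilon:\qquad c_n/c_m\le(1+\varepsilon)\,n/m\quad\text{for } m_\varepsilon\le m<n,\tag{1.2}$$

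$$\sum_{n=1}^\infty\mathbb P\{|X|\ge c_n\}<\infty .\tag{1.3}$$

By the zero–one law, $\limsup_n|S_n|/c_n$ is almost surely a constant $\alpha_0$. Einmahl and Li [6] expressed this constant through the truncated second moments of $X$. We do not need their formula, and assume only that

$$\alpha_0=\limsup_{n\to\infty}|S_n|/c_n<\infty .\tag{1.4}$$

Under these four conditions, Einmahl [2] identified the functional cluster set for $d=1$, and Einmahl and Kuelbs [4] treated general $d$. The proof in [4] takes compactness and the upper bound from [2], which rests on a strong invariance principle and on Gaussian inequalities of Talagrand and Csáki. The lower bound is obtained from Sakhanenko's strong approximation [12], the estimates in [10] for shifted Gaussian balls, and a study of the energy functional near its constrained minima. One further assertion uses the invariance principle of [3].

Our aim is to prove the main theorem of [4] without any of these results. The idea is to compare the random walk with a rotated copy of itself. Cut the walk into blocks of equal length and mix the block sums by an orthogonal matrix. After truncation and centering, this preserves means and covariances, so it changes the relevant probabilities only by an error that is summable along geometric sequences. The cluster set is therefore invariant under such rotations. We never need to know how large the probabilities are.

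Several ingredients are classical or adapted from earlier work.

- The nonrandomness argument follows [4], Proposition 3.1.
- Our series criterion is a variant of Kesten's criterion [8] and of its functional form in [4], Section 3.3. Discarding an initial segment to gain independence is a standard device, used for instance in [2].
- The truncation estimates are versions of [5], Lemma 1.
- The replacement method is Lindeberg's [11]. Error bounds in the central limit theorem were used to prove functional LILs by Kuelbs and Kurtz [9].
- The passage from rotations to contractions is Halmos's dilation [7].

Each of these is proved below in the form needed. What appears to be new is the invariance property in Theorem 2.4 and its use in place of Gaussian computations.

## 2. Statement of main results

Conditions (1.1)–(1.4) are assumed throughout. Let $C_d[0,1]$ be the space of continuous maps $[0,1]\to\mathbb R^d$, with sup-norm $\|\cdot\|$. Let $S(u)$, $u\ge0$, be the linear interpolation of $S_0=0,S_1,S_2,\ldots$, and set

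$$S_{(n)}(t)=S(nt),\qquad s_n=S_{(n)}/c_n,\qquad \mathcal A=C(\{s_n\}),\qquad A=C(\{S_n/c_n\}).$$

Superscripts denote coordinates of random vectors, and $\alpha_i=\limsup_n|S_n^{(i)}|/c_n$.

Let $\mathcal H$ be the Hilbert space of absolutely continuous functions $g:[0,1]\to\mathbb R$ with $g(0)=0$ and $g'\in L^2$, with inner product $\langle g,h\rangle=\int_0^1g'h'$. Its closed unit ball is Strassen's set $\mathcal K$, which is compact in the sup-norm. For $f=(f_1,\ldots,f_d)\in\mathcal H^d$ we put $\|f\|_{\mathcal H}^2=\sum_i\|f_i\|_{\mathcal H}^2$, so that $\|f\|\le\|f\|_{\mathcal H}$.

The following is the main theorem of [4].

**Theorem 2.1.** *With probability one, $\{s_n\}$ is relatively compact in $C_d[0,1]$. The set $\mathcal A$ is nonrandom and compact, and*

$$\{xg:\ x\in A,\ g\in\mathcal K\}\ \subset\ \mathcal A\ \subset\ \alpha_1\mathcal K\times\cdots\times\alpha_d\mathcal K.\tag{2.1}$$

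*Moreover, $\mathcal A$ is symmetric and star-like about zero. Every $f\in\mathcal A$ maps $[0,1]$ continuously into $A$, and $f(t)\in\sqrt t\,A$ for $0\le t\le1$.*

**Remark.** For $d=1$ this says that $\mathcal A=\alpha_0\mathcal K$, as was shown in [2]. In particular, our argument deduces the one-dimensional Strassen theorem from the Hartman–Wintner LIL.

The two companion theorems of [4] follow with little extra work. The first is stated there for mutually independent coordinates.

**Theorem 2.2.** *If the coordinates of $X$ are pairwise independent, then $\mathcal A=\bigcup_{x\in A}x_1\mathcal K\times\cdots\times x_d\mathcal K$.*

**Theorem 2.3.** *If $d=2$, then $\mathcal A\subset\bigcup_{x\in A}x_1\mathcal K\times x_2\mathcal K$.*

All three proofs use one property of $\mathcal A$. Call a tuple $T=(T_1,\ldots,T_d)$ of linear operators *admissible* if, for each pair $i,i'$, either $T_i=T_{i'}$ or $X^{(i)}$ and $X^{(i')}$ are independent. Write $Tf=(T_1f_1,\ldots,T_df_d)$. A single operator applied to every coordinate is always admissible. A *contraction* is a linear operator of norm at most one.

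**Theorem 2.4.** *We have $\mathcal A\subset\mathcal H^d$, and $T\mathcal A\subset\mathcal A$ for every admissible tuple $T$ of contractions of $\mathcal H$.*

Section 3 establishes compactness and a criterion for clustering. Section 4 contains the rotation argument and the proof of Theorem 2.4. Theorems 2.1–2.3 are deduced in Sections 5–7. The example in Section 8 answers the question in [4] of whether Theorem 2.3 extends to higher dimensions.

## 3. General facts about the cluster sets

By (1.1), $c_n$ increases to infinity. By (1.2), there is a constant $L$ such that

$$c_n/c_m\le Ln/m,\qquad 1\le m\le n.\tag{3.1}$$

We write $w(f,\delta)=\sup_{|t-u|\le\delta}|f(t)-f(u)|$.

### 3.1. Nonrandomness and compactness

**Proposition 3.1.** *With probability one, $\{s_n\}$ is relatively compact and its cluster set equals a nonrandom set $\mathcal A$.*

*Proof.* Changing finitely many summands changes $s_n$ by $O(1/c_n)$ in norm. Hence $D(f)=\liminf_n\|s_n-f\|$ is a tail variable for each $f$, and is almost surely constant. Since $D(f)\le D(g)+\|f-g\|$ and $C_d[0,1]$ is separable, the whole function $D$ is nonrandom outside one null set. The cluster set is the zero set of $D$.

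For compactness, let $M_n=\max_{a\le n}|S_a|$. By (1.4), $\limsup_nM_n/c_n\le\alpha_0$ almost surely. The variables

$$M_k'=\max_{a\le 2^k}|S_{2^k+a}-S_{2^k}|,\qquad k\ge0,$$

are independent, $M_k'$ has the law of $M_{2^k}$, and $M_k'\le 2M_{2^{k+1}}$. Put $b=4L\alpha_0+1$. By (3.1), almost surely $M_k'\le bc_{2^k}$ for all large $k$. The second Borel–Cantelli lemma therefore forces

$$\sum_k\mathbb P\{M_{2^k}>bc_{2^k}\}<\infty.\tag{3.2}$$

Fix $r\ge1$ and cut $[0,2^{k+r}]$ into $2^r$ intervals of length $2^k$. By (3.2) and the first Borel–Cantelli lemma, almost surely for all large $k$, the path $S(\cdot)$ stays on each of these intervals within $bc_{2^k}$ of its value at the left endpoint. Then $|S(u)-S(v)|\le3bc_{2^k}$ whenever $u,v\le2^{k+r}$ and $|u-v|\le2^k$.

For $2^{k+r-1}<n\le2^{k+r}$, condition (1.1) gives $c_{2^k}\le2^{(1-r)/2}c_n$. Thus almost surely

$$\limsup_{n\to\infty}w(s_n,2^{-r})\le3b\,2^{(1-r)/2},\qquad r\ge1.$$

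As $s_n(0)=0$, the Arzelà–Ascoli theorem applies. ∎

It follows that $\mathcal A$ is nonempty and compact, and that

$$A=\{f(1):f\in\mathcal A\}.\tag{3.3}$$

Also, every $f\in\mathcal A$ satisfies $f(0)=0$ and $\|f\|\le\alpha_0$, because $\|s_n\|=M_n/c_n$.

### 3.2. A criterion of Kesten type for block increments

Let $m\ge2$. For $1\le l\le m-1$, let $e_l=e_{m,l}\in\mathcal H$ have derivative $\sqrt m$ on $(l/m,(l+1)/m)$ and derivative $0$ elsewhere. These functions are orthonormal, and we denote their span by $\mathcal H_m$. For a continuous scalar or vector function $f$, define

$$P_mf=\sqrt m\sum_{l=1}^{m-1}\Big(f\big(\tfrac{l+1}m\big)-f\big(\tfrac lm\big)\Big)e_l .$$

Thus $P_mf$ is the polygonal interpolation of $f$ with its first increment deleted. The map $P_m:C_d[0,1]\to\mathcal H_m^d$ is linear and continuous.

On $\mathcal H$, the map $P_m$ is the orthogonal projection onto $\mathcal H_m$, and $P_mg\to g$ in $\mathcal H$ as $m\to\infty$. This is clear when $g'$ is continuous, and follows in general by density.

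If $f(0)=0$, then $\|P_mf-f\|\le2w(f,1/m)$. So $P_mf\to f$ uniformly over the compact set $\mathcal A$. In particular, along any sequence $m\to\infty$,

$$h_m\in\mathcal A\ \text{ and }\ \|P_mh_m-h\|\to0\quad\Longrightarrow\quad h\in\mathcal A.\tag{3.4}$$

When $m$ divides $n$, we have

$$P_ms_n=\frac{\sqrt m}{c_n}\sum_{l=1}^{m-1}\big(S_{(l+1)n/m}-S_{ln/m}\big)e_l .\tag{3.5}$$

For fixed $m$ and $y\in\mathcal H_m^d$, set $p_n(y,\varepsilon)=\mathbb P\{\|P_ms_n-y\|_{\mathcal H}<\varepsilon\}$.

**Proposition 3.2.** *For $y\in\mathcal H_m^d$, the following are equivalent:*

(a) $y\in P_m\mathcal A$;

(b) *for each $\varepsilon>0$ there is a multiple $j$ of $m$ such that $\sum_k p_{j2^k}(y,\varepsilon)=\infty$.*

*Proof.* (b) ⇒ (a). By (3.5), $P_ms_{j2^k}$ depends only on the $X_a$ with $j2^k/m<a\le j2^k$. These ranges are disjoint as $k$ runs through a residue class modulo $m$. The series diverges along one such class, so the second Borel–Cantelli lemma gives $\liminf_n\|P_ms_n-y\|_{\mathcal H}\le\varepsilon$ almost surely. Since $\varepsilon$ is arbitrary and $\{s_n\}$ is relatively compact, (a) follows.

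(a) ⇒ (b). Let $y=P_mf$ with $f\in\mathcal A$, and fix an integer $J\ge2$. Given $n\ge Jm$, choose $k$ with $Jm2^k\le n<Jm2^{k+1}$, and round $n$ down to a multiple $n'$ of $m2^k$. Then $n'=j2^k$, where $j<2Jm$ is a multiple of $m$, and $1-1/J\le n'/n\le1$.

By (1.2), the ratio $\gamma=c_n/c_{n'}$ lies in $[1,(J+1)/(J-1)]$ for large $n$. Since $s_{n'}(t)=\gamma s_n(tn'/n)$,

$$\|s_{n'}-f\|\le\gamma\|s_n-f\|+(\gamma-1)\|f\|+w(f,1/J).$$

Hence almost surely $\liminf_n\|s_{n'}-f\|\le2\|f\|/(J-1)+w(f,1/J)$. If $J$ is large enough, the continuity of $P_m$ shows that almost surely $\|P_ms_{n'}-y\|_{\mathcal H}<\varepsilon$ for infinitely many $n'$. Only finitely many values of $j$ occur. By the first Borel–Cantelli lemma, the series in (b) diverges for one of them. ∎

## 4. Invariance of the cluster set

### 4.1. Rotations

Let $\xi_n$ be the random vector with coordinates $c_n^{-1}X^{(i)}\mathbf 1\{|X^{(i)}|\le c_n\}$.

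**Lemma 4.1.** *We have $n\,\mathbb E\xi_n\to0$. Moreover, there are numbers $\beta_n$ with $\sum_k\beta_{j2^k}<\infty$ for every $j\ge1$, such that*

$$n\,\mathbb P\{\xi_n\ne X/c_n\}\le\beta_n,\qquad n\,\mathbb E|\xi_n|^3\le d^{3/2}\beta_n.$$

*Proof.* Let $\nu=\min\{n\ge1:|X|\le c_n\}$, so that $\mathbb E\nu<\infty$ by (1.3).

- On $\{\nu\le n\}$ we have $\xi_n=X/c_n$, and $|\xi_n|\le c_\nu/c_n\le\sqrt{\nu/n}$ by (1.1).
- On $\{\nu>n\}$ we have $|\xi_n|\le\sqrt d$, and $|\xi_n-X/c_n|\le c_\nu/c_n\le L\nu/n$ by (3.1).

As $\mathbb EX=0$, it follows that $n|\mathbb E\xi_n|\le L\,\mathbb E[\nu\mathbf 1\{\nu>n\}]\to0$. The two inequalities hold with $\beta_n=n\,\mathbb E[\min(1,\nu/n)^{3/2}]$. Summing two geometric series gives

$$\sum_k\beta_{j2^k}=\mathbb E\Big[\sum_{k:\,j2^k\le\nu}j2^k+\nu^{3/2}\sum_{k:\,j2^k>\nu}(j2^k)^{-1/2}\Big]\le6\,\mathbb E\nu.\qquad∎$$

**Lemma 4.2** (Lindeberg). *Let $\eta,\zeta$ be centered random vectors in a Euclidean space, with equal covariances and finite third moments. Let $Y$ and $Z$ be sums of $N$ independent copies of $\eta$ and of $\zeta$, respectively. For every smooth compactly supported function $\varphi$,*

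$$|\mathbb E\varphi(Y)-\mathbb E\varphi(Z)|\le C_\varphi N\big(\mathbb E|\eta|^3+\mathbb E|\zeta|^3\big),$$

*where $C_\varphi$ depends only on $\varphi$.*

*Proof.* Take all the copies independent and exchange the summands one at a time. Each exchange compares $\mathbb E\varphi(W+\eta)$ with $\mathbb E\varphi(W+\zeta)$, where $W$ is independent of $\eta$ and $\zeta$. In the Taylor expansions at $W$, the terms of order at most two have equal expectations. The remainders are at most $C_\varphi|\eta|^3$ and $C_\varphi|\zeta|^3$. ∎

The next proposition is the central step.

**Proposition 4.1.** *Let $U=(U_1,\ldots,U_d)$ be an admissible tuple of orthogonal operators on $\mathcal H_m$. If $y\in P_m\mathcal A$, then $Uy\in P_m\mathcal A$.*

*Proof.* Fix $\varepsilon>0$ and let $n$ be a multiple of $m$. Let $\xi_{n,a}$ be the vector $\xi_n$ formed from $X_a$. Define $Y_n$ by replacing each $X_a/c_n$ in (3.5) by $\xi_{n,a}-\mathbb E\xi_n$.

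Outside an event of probability at most $\beta_n$, the difference $P_ms_n-Y_n$ is a nonrandom element of norm at most $n|\mathbb E\xi_n|$. By Lemma 4.1, for large $n$,

$$\mathbb P\{\|P_ms_n-Y_n\|_{\mathcal H}\ge\varepsilon\}\le\beta_n.\tag{4.1}$$

Grouping one summand from each block, we see that $Y_n$ is a sum of $n/m$ independent copies of

$$\eta=\sqrt m\sum_{l=1}^{m-1}(\xi_{n,l}-\mathbb E\xi_n)\,e_l .$$

Let $(\sigma_{ii'})$ be the covariance matrix of $\xi_n$. For $u,v\in\mathcal H_m$,

$$\mathbb E\big[\langle\eta^{(i)},u\rangle\langle\eta^{(i')},v\rangle\big]=m\,\sigma_{ii'}\langle u,v\rangle .$$

The corresponding expression for $U\eta$ is $m\,\sigma_{ii'}\langle U_i^*u,U_{i'}^*v\rangle$. By admissibility, either $U_i=U_{i'}$ or $\sigma_{ii'}=0$. So $\eta$ and $U\eta$ are centered and have the same covariance. They also have the same norm, and $n\,\mathbb E\|\eta\|_{\mathcal H}^3\le C_{m,d}\,\beta_n$ by Lemma 4.1.

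Choose a smooth $\varphi:\mathcal H_m^d\to[0,1]$ that equals $1$ within distance $2\varepsilon$ of $Uy$ and vanishes at distance $3\varepsilon$ or more. By (4.1) and Lemma 4.2, there is a constant $C$, independent of $n$, such that for large $n$

$$p_n(y,\varepsilon)-\beta_n\ \le\ \mathbb E\varphi(UY_n)\ \le\ \mathbb E\varphi(Y_n)+C\beta_n\ \le\ p_n(Uy,4\varepsilon)+(C+1)\beta_n .$$

The errors are summable along each sequence $n=j2^k$. Thus condition (b) of Proposition 3.2 passes from $y$ to $Uy$. ∎

### 4.2. Contractions

*Proof of Theorem 2.4.* Let $f\in\mathcal A$.

*Step 1: $f\in\mathcal H^d$.* Fix $i$ and put $\rho=\|P_mf_i\|_{\mathcal H}$. Some orthogonal operator on $\mathcal H_m$ sends $P_mf_i$ to $\rho(m-1)^{-1/2}\sum_le_l$. Apply it to every coordinate. By Proposition 4.1, the last function equals $P_mh_i$ for some $h\in\mathcal A$. Evaluating at $t=1$ gives

$$\rho\sqrt{(m-1)/m}=h_i(1)-h_i(1/m)\le2\alpha_0 .$$

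Hence $P_mf_i\in3\alpha_0\mathcal K$ for all $m\ge2$. Since $\mathcal K$ is closed in the sup-norm, $f_i\in3\alpha_0\mathcal K\subset\mathcal H$.

*Step 2: $Tf\in\mathcal A$.* The space $\mathcal H_m$ has dimension $m-1$ and lies in $\mathcal H_{2m}$, where its orthogonal complement has dimension $m$. Let $V$ be a linear isometry of $\mathcal H_m$ into this complement, and let $B_i$ be the restriction of $P_mT_i$ to $\mathcal H_m$. Since $B_i$ is a contraction,

$$B_i+V(\mathrm{Id}-B_i^*B_i)^{1/2}$$

is an isometry of $\mathcal H_m$ into $\mathcal H_{2m}$. Extend it to an orthogonal operator $U_i$ on $\mathcal H_{2m}$, making the same choice for equal $T_i$. Then $U$ is admissible and $P_mUP_m=P_mTP_m$.

By Proposition 4.1, $UP_{2m}f=P_{2m}h_m$ for some $h_m\in\mathcal A$. Applying $P_m$ gives

$$P_mh_m=P_mTP_mf+P_mU(P_{2m}f-P_mf).$$

As $m\to\infty$, the first term on the right tends to $Tf$ in $\mathcal H^d$. The second has norm at most $\|P_{2m}f-P_mf\|_{\mathcal H}$, which tends to $0$. Now (3.4) gives $Tf\in\mathcal A$. ∎

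## 5. Proof of Theorem 2.1

Compactness and nonrandomness are contained in Proposition 3.1. Taking $T=\lambda\,\mathrm{Id}$ with $|\lambda|\le1$ in Theorem 2.4 shows that $\mathcal A$ is symmetric and star-like. By (3.3), so is $A$.

Let $\iota(t)=t$. This is a unit vector of $\mathcal H$, and $\langle u,\iota\rangle=u(1)$. For each $g\in\mathcal K$, the operators

$$u\mapsto u(1)\,g\qquad\text{and}\qquad u\mapsto\langle u,g\rangle\,\iota\tag{5.1}$$

are therefore contractions.

If $x\in A$, choose $f\in\mathcal A$ with $f(1)=x$. The first operator sends $f$ to $xg$. This proves the first inclusion in (2.1).

Applying the second operator and evaluating at $t=1$, we get

$$\big(\langle f_1,g\rangle,\ldots,\langle f_d,g\rangle\big)\in A,\qquad f\in\mathcal A,\ g\in\mathcal K.\tag{5.2}$$

Every $x\in A$ has $|x_i|\le\alpha_i$. Taking the supremum over $g\in\mathcal K$ in (5.2) gives $\|f_i\|_{\mathcal H}\le\alpha_i$, which is the second inclusion in (2.1).

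Finally, for $0<t\le1$ take $g(u)=\min(u,t)/\sqrt t$. Then (5.2) reads $f(t)/\sqrt t\in A$. Thus $f(t)\in\sqrt t\,A\subset A$. This also holds for $t=0$, since $f(0)=0$, and $f$ is continuous by definition. ∎

## 6. Proof of Theorem 2.2

Now every tuple is admissible, so the operators (5.1) may be used with a different $g_i\in\mathcal K$ in each coordinate. The first gives $(x_1g_1,\ldots,x_dg_d)\in\mathcal A$ for every $x\in A$.

Conversely, write $f\in\mathcal A$ as $f_i=x_ig_i$, with $x_i=\|f_i\|_{\mathcal H}$ and $g_i\in\mathcal K$. Then $\langle f_i,g_i\rangle=x_i$, so the second operator sends $f$ to $x\iota$. Hence $x\in A$. ∎

## 7. Proof of Theorem 2.3

Let $f\in\mathcal A$ and $x_i=\|f_i\|_{\mathcal H}$. As in [4], we consider the two points $x=(x_1,x_2)$ and $\tilde x=(-x_1,x_2)$. Since $\mathcal K=-\mathcal K$, it suffices to show that one of them lies in $A$.

By the Cauchy–Schwarz inequality, $\langle f_1,f_2\rangle=(2\theta-1)x_1x_2$ for some $\theta\in[0,1]$. Fix $m\ge2$. Write $\theta=a/m+\delta$ with $a\in\{0,\ldots,m-1\}$ and $0\le\delta\le1/m$. Define $h\in\mathcal H^2$ by $h'=x$ on $[1/m-\delta,(a+1)/m]$ and $h'=\tilde x$ elsewhere.

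The pairs $(f_1,f_2)$ and $(h_1,h_2)$ have the same Gram matrix. So $f_i\mapsto h_i$ defines an isometry on the span of $f_1,f_2$, and extending it by zero on the orthogonal complement gives a contraction. By Theorem 2.4, $h\in\mathcal A$.

By construction, $P_mh=m^{-1/2}\sum_lz_le_l$ with every $z_l\in\{x,\tilde x\}$. Fix $\varepsilon>0$, and for multiples $n$ of $m$ put

$$q_n(z)=\mathbb P\{|\sqrt m\,S_{n/m}/c_n-z/\sqrt m|<\varepsilon\}.$$

The blocks in (3.5) are i.i.d., so

$$\begin{aligned}p_n(P_mh,\varepsilon)&\le\prod_{l=1}^{m-1}q_n(z_l)\le q_n(x)^{m-1}+q_n(\tilde x)^{m-1}\\&\le p_n\big(P_m(x\iota),\sqrt m\,\varepsilon\big)+p_n\big(P_m(\tilde x\iota),\sqrt m\,\varepsilon\big).\end{aligned}$$

Now $P_mh$ satisfies condition (b) of Proposition 3.2. Hence one of $P_m(x\iota)$ and $P_m(\tilde x\iota)$ satisfies it for arbitrarily small radii, and so for all radii. Thus $P_m(z\iota)\in P_m\mathcal A$ for some $z\in\{x,\tilde x\}$. The same $z$ occurs for infinitely many $m$. By (3.4), $z\iota\in\mathcal A$, and therefore $z\in A$. ∎

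## 8. An example

We show that the inclusion $\mathcal A\subset\bigcup_{x\in A}x_1\mathcal K\times\cdots\times x_d\mathcal K$ can fail for $d=3$, even when $X$ is Gaussian. Appending zero coordinates then gives an example for every $d>3$.

Let $c_n=\sqrt{2n\log\log(n\vee16)}$, and let $Z$ be standard normal in $\mathbb R^2$. By Strassen's theorem [13], the normalized partial sum processes formed from $Z$ are almost surely relatively compact, with cluster set the unit ball of $\mathcal H^2$. Choose unit vectors $v_1,v_2,v_3\in\mathbb R^2$ with sum zero, and set $X^{(i)}=v_i\cdot Z$. Conditions (1.1)–(1.4) hold, and

$$\mathcal A=\{(v_1\cdot g,\ v_2\cdot g,\ v_3\cdot g):\ g\in\mathcal H^2,\ \|g\|_{\mathcal H}\le1\}.$$

Every $x\in A$ therefore satisfies $x_1+x_2+x_3=0$ and $|x_i|\le1$.

Take $g_1,g_2\in\mathcal H$ orthogonal, each of norm $1/\sqrt2$. The corresponding $f\in\mathcal A$ has $\|f_i\|_{\mathcal H}=1/\sqrt2$ for all three $i$. If $f\in x_1\mathcal K\times x_2\mathcal K\times x_3\mathcal K$ with $x\in A$, then every $|x_i|\ge1/\sqrt2$. Two of the $x_i$ have the same sign, so the third has modulus at least $\sqrt2$. This contradicts $|x_i|\le1$.
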